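\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TCG}{\mathrm{TCG}}
\newcommand{\ECG}{\mathrm{ECG}}
\newcommand{\eps}{\epsilon}

\title{Multicast Cost Sharing, Interleaved Arrivals and Cost Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a multicast game, players connect to the root of an undirected network and split the cost of each edge equally among its users. Charikar, Karloff, Mathieu, Naor and Saks (SPAA 2008) showed that if $n$ players first arrive, each choosing a best response, and only then revise their paths, the resulting network costs $O(\log^3 n)$ times the optimum. They left open what happens when arrivals and revisions are interleaved in an arbitrary order.

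We resolve this question with tight bounds. The worst equilibrium that can be reached from the empty network costs $\Theta(n/\log n)$ times the optimum, and the worst intermediate state costs $\Theta(n)$ times the optimum. The previous lower bound was $\Omega(\log n)$. In our construction nobody ever leaves, and every step is the unique best response of the player who takes it.
\end{abstract}

\section{Introduction}

Shared networks are rarely built in one go. Users join over time and attach themselves in whichever way is cheapest, while earlier users reroute to take advantage of new opportunities for sharing. We ask how expensive a network can become through such a process.

We work in the fair cost sharing model of Anshelevich et al.~\cite{ADKTWR}. Each player selects a path from her terminal to a common root, and the users of an edge pay for it in equal parts. As an illustration, suppose that $n$ players at one vertex can reach the root by an edge of cost $1$ or by an edge of cost $n$. It is an equilibrium for all of them to use the expensive edge. But if the players arrive one at a time, nobody will ever try that edge. This suggests that bad equilibria may simply be unreachable.

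Chekuri et al.~\cite{CCLNO} tested this hypothesis on a two-phase process, in which all arrivals precede all changes of path, and proved a ratio of $O(\sqrt n\log^2 n)$ to the optimum. Charikar et al.~\cite{CKMNS} improved the ratio to $O(\log^3 n)$ and gave a lower bound of $\Omega(\log n)$. They also raised the case in which arrivals and changes of path are interleaved, and obtained $O(\sqrt n\,\mathrm{polylog}\,n)$ under the assumption that players arrive in random order. For an arbitrary order, we know of no earlier bounds other than $\Omega(\log n)$ and the trivial $n$.

\paragraph{Our results.}
We show that interleaving destroys almost all of the benefit of starting from an empty network. There are best-response sequences that pass through a state of cost $\Omega(n)$ times the optimum and end in an equilibrium of cost $\Omega(n/\log n)$ times the optimum (Theorem~\ref{thm:lower}). Both bounds are tight up to constant factors (Theorem~\ref{thm:upper}). The lower bound uses a graph with $O(n)$ edges and does not depend on tie breaking. Together with~\cite{CKMNS}, it gives a polynomial separation between arbitrary and random arrival orders.

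\paragraph{Our techniques.}
Our construction has a parallel in the work of Babaioff, Paes Leme and Sivan~\cite{BPS} on price competition. They evaluate a market by following its best-response cycles step by step. In those cycles sellers undercut by $\eps$ until a jump restores an earlier position. In their negative example for heterogeneous goods, the loss arises because a seller's price goes stale while the others keep cycling.

A multicast game has a potential function, so it cannot cycle as a whole. We show that a constant number of players can nevertheless run a cycle of this shape, on fresh edges each time, provided that the rest of the game supplies the potential. Each move of the cycle saves the mover $\eps$, and some moves make the cost of another player jump. The cycle lets its players enter and leave the main network on demand. They can therefore make a path look cheap to a newcomer and then abandon her there with a stale best response.

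The potential comes from the abandoned players themselves. We exhibit a gadget in which stranding a player consumes $5.25$ units of potential, while releasing her later returns at least $5.65$ units. The surplus is part of what she brought in when she arrived. Compounding this gain over $O(\log n)$ generations produces linear cost, which we finally convert into one long and stable path.

\paragraph{Relation to other efficiency measures.}
The price of anarchy of these games is $n$~\cite{ADKTWR}. Their price of stability is $O(\log\log n)$~\cite{RGR}, improving on~\cite{ADKTWR,Li}. The worst reachable equilibrium lies between these two measures, and our results place it within a logarithmic factor of the first.

\paragraph{Related work.}
The closest lower bound is due to Chawla et al.~\cite{CNPSU}. They allow players to \emph{depart}, and obtain an equilibrium of a broadcast game on $n$ vertices that costs $\Omega(n^{1/3})$ times the minimum spanning tree. They also prove an $O(\log n)$ bound when a designer schedules moves to restore equilibrium between arrivals and departures. The idea of luring a newcomer with temporary players is theirs. Our task is to obtain this effect when nobody may leave and every terminal counts towards the optimum. Balcan, Blum and Mansour~\cite{BBM} study how perturbed costs or Byzantine players can drive best-response dynamics to bad states; our model has neither. The use of auxiliary players that force a prescribed order of moves is familiar from hardness proofs for congestion games, such as~\cite{SV}.

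\section{Preliminaries}

\paragraph{Multicast game.}
The game is played on a connected undirected graph with root $r$ and edge costs $c_e>0$. Each player has a terminal and chooses a simple path from it to $r$. Terminals may coincide; they can be made distinct by adding pendant edges of negligible cost. In a state $S$, the \emph{load} $n_e$ is the number of players using $e$, and each of them pays $c_e/n_e$. The cost of the state is $c(S)=\sum_{e:n_e>0}c_e$.

The \emph{price} of an edge $e$ for a given player is $c_e/(k+1)$, where $k$ is the number of other players using $e$. The price of a path is the sum of the prices of its edges, and a \emph{best response} is a path of minimum price. A state is a Nash equilibrium if every player uses a best response.

\paragraph{Best-response sequences.}
A \emph{best-response sequence} starts with no players and consists of finitely many steps of two kinds. In an \emph{arrival}, a new player takes a best response. In a \emph{move}, a present player switches to a best response that strictly lowers her payment. The sequence is \emph{strict} if the best response is unique in every step. We write $\OPT$ for the minimum cost of a tree that connects all terminals of the sequence to $r$.

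\paragraph{Cost guarantees.}
The \emph{Transient Cost Guarantee} $\TCG(n)$ is the supremum of $c(S)/\OPT$ over all best-response sequences with at most $n$ arrivals, where $S$ is the last state. The \emph{Eventual Cost Guarantee} $\ECG(n)$ is the same supremum over sequences that end in a Nash equilibrium. It is the analogue of the Eventual Welfare Guarantee of~\cite{BPS}.

\paragraph{Potential.}
Let $H_k=\sum_{j=1}^k 1/j$, and let $\Phi(S)=\sum_e c_eH_{n_e}$ be Rosenthal's potential~\cite{Ros}. An arrival raises $\Phi$ by the newcomer's payment, and a move lowers $\Phi$ by the mover's saving. In particular, any succession of moves terminates.

\section{Cost Guarantees with Interleaved Arrivals}

We first prove the upper bounds, which are short. We then state the matching lower bounds and reduce them to two propositions.

\subsection{Bounding the cost guarantees}

\begin{theorem}\label{thm:upper}
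$\TCG(n)\le n$ and $\ECG(n)=O(n/\log n)$.
\end{theorem}

The proof needs a bound on the lightly loaded edges of an equilibrium. The argument for it comes from the literature on the price of stability; see Li~\cite{Li}.

\begin{lemma}\label{lem:light}
In a Nash equilibrium with $N$ players,
\[
\sum_{e:\,1\le n_e<N}\frac{c_e}{n_e(n_e+1)}\le 2\,\OPT .
\]
\end{lemma}

\begin{proof}
Order the players cyclically along a tour of the optimal tree. If $d_i$ is the distance between the terminals of players $i$ and $i+1$, then $\sum_i d_i\le 2\,\OPT$. Let $P_i$ be the path of player $i$, and $\pi_i$ her payment. She could walk to the terminal of player $i+1$ and follow $P_{i+1}$, removing any loops. Hence
\[
\pi_i\le d_i+\pi_{i+1}-\sum_{e\in P_{i+1}\setminus P_i}\frac{c_e}{n_e(n_e+1)} .
\]
Sum over $i$. Every edge used by some but not all players lies in some $P_{i+1}\setminus P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
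A newcomer pays at most her distance to $r$, which is at most $\OPT$. Thus $c(S)\le\Phi(S)\le N\cdot\OPT$ after $N\le n$ arrivals.

Now let $S$ be an equilibrium and put $k=\lceil n^{1/3}\rceil$. If $N\le k$ we are done. Otherwise, by Lemma~\ref{lem:light}, the used edges of load at most $k$ cost at most $2k(k+1)\OPT$. The remaining used edges cost at most $\Phi(S)/H_k\le n\cdot\OPT/H_k$.
\end{proof}

\subsection{Lower bound on the cost guarantees}

\begin{theorem}\label{thm:lower}
For all large $n$ there is a graph with $O(n)$ edges and a strict best-response sequence with at most $n$ arrivals and $\OPT=O(1)$, which passes through a state of cost $\Omega(n)$ and ends in a Nash equilibrium of cost $\Omega(n/\log n)$. Consequently,
\[
\TCG(n)=\Theta(n)\qquad\text{and}\qquad \ECG(n)=\Theta(n/\log n).
\]
\end{theorem}

We first work in a more permissive model. A \emph{script} is a sequence of steps, starting with no players, that involves two kinds of players. \emph{Residents} arrive and move as before. A \emph{visitor} enters at some vertex, never moves, and later departs. We require that:
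\begin{itemize}
\item every arrival, move and entry uses the player's unique best response;
\item a visitor departs only at a time when her path is a best response for her;
\item no visitor remains at the end.
\end{itemize}
The \emph{debt} starts at $0$. An entry raises it by the visitor's payment just after she enters, and a departure lowers it by her payment just before she departs. A script is \emph{$(w,\sigma,B)$-bounded} if at most $w$ visitors are present at any time, every vertex is within distance $\sigma$ of $r$, and the debt always lies in $[-B,B]$.

\begin{proposition}\label{prop:script}
Fix an integer $q\ge100$. For all large $h$, with $\ell=2^h$ and $R=\ell(h+1)$, there is a $(38,21,1200)$-bounded script with $O(R)$ steps, on a graph with $O(R)$ edges, such that:
\begin{enumerate}
\item[(a)] The terminals of the residents can be connected to $r$ at cost at most $200$.
\item[(b)] At some time the residents use edges of total cost at least $R$.
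\item[(c)] At the end the residents form groups, and the members of a group use the same path. One of these paths costs at least $\ell/5$. Each group has a scale $s\le1$ such that its members pay at most $5s/q$, and every edge outside its path that touches a non-root vertex of the path is unused and costs at least $3s$.
\end{enumerate}
\end{proposition}

The second proposition removes the visitors. It uses a constant number of additional players, called \emph{operators}, and many negligible ones, called \emph{signals}. The terminal of a signal is a new vertex of degree two. One of its edges leads to $r$ and has a tiny cost $\eta$, and the other costs at least $\sigma$. The values $\eta$ may be taken as small as we like. We take them so small that they sum to at most $1$, and that the direct edge is the unique best response of every signal in every state.

\begin{proposition}\label{prop:sim}
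For all $w,\sigma,B$ there is a constant $K$ with the following property. Given a $(w,\sigma,B)$-bounded script with $T\ge1$ steps on a graph $G$, there is a strict best-response sequence on a supergraph of $G$, with at most $KT$ new edges, such that:
\begin{enumerate}
\item[(a)] The residents make the same arrivals and moves as in the script.
\item[(b)] The other players are at most $K$ operators and at most $KT$ signals. Their terminals can be connected to $r$ at cost at most $K$.
\item[(c)] Every new edge at a non-root vertex of $G$ costs at least $\sigma$.
\end{enumerate}
\end{proposition}

We prove these propositions in Sections~\ref{sec:script} and~\ref{sec:sim}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K$ be the constant of Proposition~\ref{prop:sim} for $(38,21,1200)$, and fix $q\ge\max\{100,2(K+1)\}$. Apply Proposition~\ref{prop:sim} to the script of Proposition~\ref{prop:script}. We obtain a strict sequence with $O(R)$ players and $\OPT\le200+K$, which passes through a state of cost at least $R$.

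Continue it with arbitrary moves until an equilibrium is reached. Signals never move. We claim that residents do not move either. Suppose that none has moved so far, and consider a resident in a group of scale $s$. She pays at most $5s/q<3s/(K+1)$. On any other path, the first edge that differs from her present path costs at least $3s$ and can be in use only by operators. Its price is therefore at least $3s/(K+1)$, which proves the claim. So the final equilibrium costs at least $\ell/5$.

To make the continuation strict as well, perturb the edge costs beforehand so that they are linearly independent over the rationals. A small enough perturbation preserves the finitely many strict inequalities used above, and afterwards distinct paths never have the same price.

Finally, $R$ grows by a factor of at most $4$ when $h$ increases by one. We can therefore choose $h$ so that there are at most $n$ players and $R=\Theta(n)$. Then $\ell=\Theta(n/\log n)$.
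\end{proof}

\section{Multicast Game with Visitors}\label{sec:script}

In this section we prove Proposition~\ref{prop:script}. The graph consists of several \emph{fans} and one \emph{spine}. These parts share only the root, so best responses can be checked within each part.

\subsection{Gaining potential from stale responses}

A \emph{fan of scale $s$} has a vertex $u$, an edge $ur$ of cost $4.9s$ called the \emph{drain}, and a number of internally disjoint \emph{strands}
\[
u\overset{3s}{\text{------}}x\overset{4s}{\text{------}}y\overset{3s}{\text{------}}r .
\]
All residents of the fan have terminal $u$. No visitor is present between the operations described below.

\begin{lemma}[Planting]\label{lem:plant}
Suppose that the drain is unused and every strand has at most one resident. Using three visitors, a new resident can be placed on any given unused strand. The debt rises by $5.25s$.
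\end{lemma}

\begin{proof}
Take $s=1$. Three visitors enter at the vertex $x$ of the strand and go to $r$ through $y$. They pay $7$, $7/2$ and $7/3$, whereas a path through $u$ has price at least $3+4.9$.

A resident now arrives. The strand has price $3+7/4=4.75$ for her, the drain has price $4.9$, and every other strand has price at least $5$. So she takes the strand.

The visitors then depart, paying $7/4$, $7/3$ and $7/2$, whereas a path through $u$ has price more than $4.9$. The debt changes by $7-7/4=5.25$.
\end{proof}

Once all strands are planted, we can \emph{open the drain} by letting $q$ more residents arrive. All of them take the drain, because $4.9<5$. From then on its price is less than $0.05s$ for everyone. The planted residents would now like to move, but they are not yet scheduled.

\begin{lemma}[Harvesting]\label{lem:harvest}
Suppose that the drain is open and every strand has at most one resident. Using $38$ visitors, the resident of any given occupied strand can be moved to the drain. The debt falls by an amount between $5.65s$ and $5.7s$.
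\end{lemma}

\begin{proof}
Take $s=1$. From $u$, the drain is cheaper than any strand throughout.

Nineteen visitors enter at $y$ and go directly to $r$. Nineteen more enter at $x$ and go through $u$ and the drain. The $j$-th visitor on either side pays $3/(j+1)$ on the strand, and less than $1.55$ in total. Her only remaining alternative crosses the edge $xy$, whose price is $2$.

The resident moves to the drain, and the price of $xy$ rises to $4$. The visitors now depart. When $j$ of them remain on one side, each pays $3/j$ on the strand and less than $3.05$ in total, so her path is still a best response.

The payments on the strand lower the debt by
\[
2\sum_{j=1}^{19}\Big(\frac3j-\frac3{j+1}\Big)=5.7 .
\]
If $m\ge q$ residents were on the drain at the start, the payments on the drain raise the debt by $\sum_{j=1}^{19}\big(\frac{4.9}{m+j}-\frac{4.9}{m+j+1}\big)$. This sum lies between $0$ and $0.05$.
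\end{proof}

\subsection{Building a long path}

The spine is a path $z_0,z_1,\dots,z_\ell$ whose edges cost $1/5$ each. Its residents have a separate terminal $u^*$, and they arrive in stages $k=0,1,\dots,h$. In stage $k$ we divide the spine into consecutive \emph{blocks} of $2^k$ edges and assign $2^k$ new residents to each block. There are $R=\ell(h+1)$ residents in all.

For each resident, whose block runs from $z$ to $z'$, the graph contains her own \emph{entrance} and her own \emph{exit}:
\[
u^*\overset{3}{\text{------}}a\overset{7}{\text{------}}z
\qquad\text{and}\qquad
z'\overset{3}{\text{------}}b\overset{7}{\text{------}}r ,
\]
where $a$ and $b$ have degree two. Her \emph{route} consists of her entrance, her block and her exit.

\begin{lemma}[Placing]\label{lem:place}
The residents can be placed on their routes one at a time, in order of stage. Each placement uses six visitors and raises the debt by an amount between $0$ and $57$. During the last placement, all $R$ residents can be moved to the last route.
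\end{lemma}

\begin{proof}
Consider a placement in stage $k$. Every spine edge already has load at least $2^k-1$, so the block has price at most $1/5$. Call the entrances and exits of all other residents \emph{foreign}. Each of them carries at most one player and has price at least $5$.

First, three visitors enter at $b$ and go directly to $r$. They pay at most $7$. Any other path uses the edge $bz'$ and a foreign exit, at price at least $8$.

While these three are present, the price $\theta$ of the new exit for any other player is at most $3+7/4=4.75$. This has two consequences.
\begin{itemize}
\item Every path from the spine to $r$ ends with an exit, and so has price at least $\theta$.
\item From $z$, the block followed by the new exit is the unique cheapest path. Its price is at most $0.2+\theta<5$, and every other path contains a foreign entrance or exit.
\end{itemize}

Next, three visitors enter at $a$ and follow the route. They pay at most $7.2+\theta$, whereas a path through $u^*$ has price at least $8+\theta$. The resident then arrives. Her route has price at most $4.75+0.2+\theta$, whereas a path starting with a foreign entrance has price at least $5+\theta$. So she takes her route.

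In the last placement the block is the whole spine. At this point we let every other resident of the spine move. The same comparison applies to each of them, because these moves never lower a load on the last route and never raise a load elsewhere. Even without the mover, each spine edge has load at least $2^h-1$. So all of them join the last route.

Finally the visitors depart, in reverse order of entry. A visitor at $a$ pays at most $3.7+\theta$, against at least $5+\theta$ through $u^*$. A visitor at $b$ pays at most $3.5$, against at least $5$ on any other path. Each visitor pays no more at departure than she did at entry, and the payments at entry total at most $3\cdot7+3\cdot12=57$.
\end{proof}

\subsection{Compounding the gain}

\begin{proof}[Proof of Proposition~\ref{prop:script}]
Let $\rho=1.03$ and $N_i=\lfloor200\rho^i\rfloor$, and let $L$ be the least index with $N_L\ge11R$. For $i=0,\dots,L$, fan $i$ has $N_i$ strands and scale $s_i=\rho^{i-L}$. Since $N_i\ge199\rho^i$ and $5.25\cdot\frac{200}{199}\rho^2<5.65$, we have
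\begin{equation}\label{eq:budget}
5.25\,N_{i+1}s_{i+1}\le5.65\,N_is_i\quad(i<L),
\qquad 57R\le5.65\,N_Ls_L .
\end{equation}

The script begins by planting all of fan $0$, which creates a debt $D_0\le1050$. It then runs phases $i=0,\dots,L$. Phase $i$ is as follows.
\begin{enumerate}
\item Open the drain of fan $i$.
\item If $i<L$, plant the strands of fan $i+1$ one at a time. If $i=L$, place the residents of the spine one at a time. After each such operation, harvest strands of fan $i$ for as long as the debt exceeds $D_0$.
\item Move the residents remaining on the strands of fan $i$ to its drain.
\end{enumerate}

By induction, each phase starts with debt at most $D_0$. Step 2 never runs out of strands: by~\eqref{eq:budget}, once all $N_i$ strands are harvested, the debt cannot exceed $D_0$ after any operation of the phase.

Between operations the debt therefore lies in $[-6,D_0+57]$. Within an operation all entries precede all departures, and the payments at entry total less than $60$. So the debt always lies in $[-1200,1200]$. At most $38$ visitors are present at once, and every vertex is within distance $21$ of $r$. The numbers of steps and edges are $O(\sum_iN_i+qL+R)=O(R)$.

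The drains and one route connect all terminals of residents to $r$, at cost at most $4.9\sum_is_i+21<200$ if we use a route of stage $0$. This gives (a). At the start of phase $L$, the residents occupy $N_L\ge11R$ strands of cost $10$, which gives (b).

For (c), the residents of fan $i$ form a group of scale $s_i$ on its drain, and there are at least $q$ of them. The residents of the spine form a group of scale $1$ on the last route, which costs $20+\ell/5$. Each of them pays $(20+\ell/5)/(\ell(h+1))$, which is at most $5/q$ for large $h$. In both cases, the other edges at non-root vertices of the path are unused and cost at least three times the scale.
\end{proof}

\section{Simulating Departures by Best-Response Cycles}\label{sec:sim}

In this section we prove Proposition~\ref{prop:sim}. A constant number of permanent players must play the roles of all visitors, and this raises two difficulties. A reusable player must be sent to a prescribed vertex, although other vertices may offer cheaper paths. She must also want to enter and to leave at the prescribed times. We handle these in separate lemmas.

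A script \emph{has $W$ stations} if there are vertices $t_1,\dots,t_W$, not necessarily distinct, and an assignment of the visitors to indices in $\{1,\dots,W\}$, such that visitors with index $i$ enter at $t_i$ and no two of them are present together.

\begin{lemma}\label{lem:stations}
Every $(w,\sigma,B)$-bounded script with $T$ steps on $G$ can be turned into a $(5w,154\sigma,B+O(w\sigma))$-bounded script with $5w$ stations and at most $9T$ steps, on a supergraph with $O(T)$ new edges. The original residents take the same steps, and the only new residents are at most $T$ signals. Every new edge at a non-root vertex of $G$ costs $35\sigma$.
\end{lemma}

The proof is in Appendix~\ref{app:gates}. The next lemma contains the cycle.

\begin{lemma}\label{lem:cycle}
Consider a $(W,\sigma,B)$-bounded script with $W$ stations and $T$ steps on $G$. There is a strict best-response sequence on a supergraph with $O(T+W)$ new edges, in which the residents take the same steps. The other players are $O(T+W)$ signals and at most $2W+3$ operators. Each operator is within distance $O(B+W+\sigma)$ of $r$. New edges meet $G$ only at the stations and the root.
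\end{lemma}

\begin{proof}
Put $U=B+W+\sigma+2$, $\Lambda=10^4U$ and $\eps=1/(7T)$. The operators are one \emph{worker} per station, one \emph{banker}, and up to $W+2$ \emph{hosts}. Each has her own new terminal. A worker's terminal is joined to her station by an edge of cost $\Lambda$. She plays a visitor by taking this edge and then the visitor's path. The \emph{level} of a path for an operator is its price minus $\Lambda$, and her level is that of her present path.

\medskip\noindent\emph{Facilities.}
A \emph{facility} is a new path $f$--$o$--$r$ with edge costs $M$ and $\eta$, where $o$ is the terminal of a signal. When the signal and $k$ operators use it, each operator pays
\[
\varphi(k)=\frac Mk+\frac{\eta}{k+1}
\]
on it. The \emph{size} of the facility is $\tau=\varphi(2)-\varphi(3)=M/6+\eta/12$. The values $\eta<1$ increase strictly in the order in which facilities are opened, and we choose $M$ to obtain the size we want. The size is $10U$ unless stated otherwise, and it always lies in $[9U,11U]$. Hence $M\le66U$ and
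\begin{equation}\label{eq:margin}
\varphi(1)-\varphi(2)=3\tau-\eta/12>26U .
\end{equation}

To \emph{open} a facility, we let its signal arrive, and then let a free host arrive or move to it. She uses an edge of cost $\Lambda-M-\eta$ from her terminal to $f$.

A worker or the banker \emph{joins} a facility through her own edge to $f$. She joins each facility at most once, so we can choose the cost of this edge to give her a prescribed level just after joining. All prescribed levels will lie in $[-12U,12U]$. Operators have no edges other than those just described. The whole schedule is determined by the script, so all edges and costs are fixed in advance.

A facility is opened immediately before it is first joined. As soon as only its host and its signal remain on it, the host opens a dummy facility, which nobody joins, and is free again. The old facility then contains no operator. At most $W+1$ facilities contain a worker or the banker, so $W+2$ hosts suffice.

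\medskip\noindent\emph{The cycle.}
Initially the banker joins a facility at level $0$, and each worker joins a separate facility at level $-1$. A worker who is not playing a visitor rests at level $-1$. Steps of residents are copied from the script.

Consider an entry or a departure at which the visitor pays $D$. Her path is a best response, so $0\le D\le\sigma$. The corresponding worker must go from level $\alpha$ to level $\alpha'$, where
\[
(\alpha,\alpha')=(-1,D)\ \text{ for an entry},\qquad
(\alpha,\alpha')=(D,-1)\ \text{ for a departure}.
\]
Let $\beta$ be the banker's level. We use new facilities $f_1,\dots,f_4$, and also $f_5$ in the case of a departure. The facility $f_3$ has size $\tau=10U+\alpha'-\alpha+4\eps\in[9U,11U]$. The table lists seven moves and the levels after each of them.
\[
\begin{array}{l|l|l}
\text{move}&\text{worker's level}&\text{banker's level}\\ \hline
1.\ \text{worker joins } f_1&\alpha-\eps&\beta\\
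2.\ \text{banker joins } f_1&\alpha-\eps-10U&\beta-\eps\\
3.\ \text{worker joins } f_2&\alpha-2\eps-10U&\beta-\eps+10U\\
4.\ \text{banker joins } f_3&\alpha-2\eps-10U&\beta-2\eps+10U\\
5.\ \text{worker joins } f_3&\alpha-3\eps-10U&\beta-2\eps+10U-\tau\\
6.\ \text{banker joins } f_4&\alpha'+\eps&\beta+\alpha-\alpha'-7\eps\\
7.\ \text{worker leaves } f_3&\alpha'&\beta+\alpha-\alpha'-7\eps
\end{array}
\]
In move 7 the worker takes the visitor's path in the case of an entry, and joins $f_5$ in the case of a departure. Every mover saves exactly $\eps$. The other player's level jumps when the number of operators on her facility changes between two and three.

After $j$ cycles, the banker's level is
\[
-(\text{debt})-(\text{number of visitors present})-7\eps j ,
\]
which lies in $[-U,U]$. This is the only place where the bound on the debt is used. It follows that all levels in the table lie in $[-12U,12U]$, as promised.

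\medskip\noindent\emph{Every step is a unique best response.}
Each edge at an operator's terminal costs between $0.99\Lambda$ and $1.01\Lambda$, and only that operator uses it. Passing through another player's terminal of this kind therefore adds at least $0.99\Lambda$ to a price. For a resident this exceeds $\sigma$. For an operator it gives a total of at least $1.98\Lambda$, which exceeds every prescribed price. We may ignore all such paths.

In particular, residents stay within $G$. Whenever a resident acts, the loads in $G$ are those of the script, so her step is still her unique best response.

A host sees price $\Lambda-\eta/2$ for the facility she is opening. Her earlier facilities contain no other operator, and have prices $\Lambda-\eta'/2$ with $\eta'<\eta$. Her later facilities have price $\Lambda$. So her step is her unique best response.

Now consider a step of a worker or the banker. Every facility adjacent to her terminal, except the one she is on and the one she is joining, contains no operator. Indeed, her later facilities have not been opened. Her earlier ones have been vacated, since $f_1$ is vacated after move 4, before the worker moves again, and $f_3$ is vacated after move 7, before the banker moves again. By~\eqref{eq:margin}, a facility without operators has level more than $-12U+26U$ for her, and so is worse than the prescribed path. Her present path, if she has one, is worse by $\eps$.

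It remains to consider a worker's paths through her station, all of which have nonnegative level. The prescribed level is negative at her arrival and in all of her moves, with two possible exceptions. In move 1 of a departure, the visitor's path is a best response in the script, so every path through the station has level at least $D>D-\eps$. In move 7 of an entry, the visitor's path is the unique cheapest path from the station. This completes the verification.

Each cycle uses $O(1)$ facilities, which gives the bounds on the numbers of signals and edges. Each operator is within distance $O(U)$ of $r$ through one of her facilities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Apply Lemma~\ref{lem:stations} and then Lemma~\ref{lem:cycle}. The number of operators and their distances to $r$ depend only on $w,\sigma,B$, and the direct edges of all signals cost at most $1$ in total. The stations constructed in Lemma~\ref{lem:stations} are new vertices, so the only new edges at non-root vertices of $G$ are those of cost $35\sigma$.
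\end{proof}

\section{Conclusion and Open Problems}

When arrivals and best responses may be interleaved freely, starting from an empty network improves on the price of anarchy by a factor of only $\Theta(\log n)$. Good guarantees therefore require some restriction on the schedule.

Our construction keeps many players on stale paths while others arrive. Does a polylogarithmic guarantee hold if the players reach an equilibrium, in an arbitrary order of moves, before each arrival? The construction also controls the order of arrivals, and it does not tell us whether the $O(\sqrt n\,\mathrm{polylog}\,n)$ bound of~\cite{CKMNS} for random order is tight. Finally, we use many vertices that are not terminals, so the broadcast case without departures remains open.

\appendix
\section{Sending Visitors from Fixed Stations}\label{app:gates}

\begin{proof}[Proof of Lemma~\ref{lem:stations}]
Measure costs in units of $\sigma$, so that every vertex of $G$ is within distance $1$ of $r$. Assign the visitors to at most $w$ slots, so that two visitors in the same slot are never present together. Each slot gets two new vertices $p$ and $p'$, its \emph{ports}.

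For each visitor of the slot, with entry vertex $x$, add a \emph{gate} with new vertices $v,g,o$ and the following edges.
\[
\begin{array}{c|cccccc}
\text{edge}&pv&vx&vg&p'g&go&or\\ \hline
\text{cost}&100&35&20&100&54-\eta&\eta
\end{array}
\]
The tiny values $\eta<1$ increase strictly in the order of entry. We call $vx$ the \emph{link} and $g$--$o$--$r$ the \emph{tail}. If a signal has arrived at $o$ and $k$ other players use the tail, its price is
\[
\frac{54}{k+1}-\frac{\eta}{(k+1)(k+2)} .
\]

We replace the visitor's entry by the following steps.
\begin{enumerate}
\item A signal arrives at $o$.
\item Three \emph{escorts} enter at $p'$ and take $p'g$ and the tail.
\item A \emph{keeper} enters at $p$ and takes $pv$, $vg$ and the tail.
\item The escorts depart.
\item A \emph{courier} enters at $p$ and takes $pv$, the link and the original visitor's path.
\end{enumerate}
We replace her departure by steps 2--5 in reverse: the courier departs, three escorts enter, the keeper departs, and the escorts depart. Each slot thus needs three stations at $p'$ and two at $p$.

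A link carries at most one player, so its price is at least $17.5$. Hence a cheapest path from a vertex of $G$ stays in $G$. The loads in $G$ are those of the original script, so the steps of the original residents remain valid.

We now check the new visitors, both when they enter and when they depart. Call the other gates of the slot \emph{idle}. They carry no players except signals with smaller values of $\eta$. The first edge of a path from a port has price at most $100$ in the current gate, and exactly $100$ in an idle gate. After its first edge, every prescribed path has price at most $54$. A path through the slot's other port uses two edges at that port, at least one of which is idle and has price $100$. We may therefore ignore such paths. Every remaining path enters a gate and continues along its tail or its link.

\medskip\noindent\emph{Escorts.}
They act only while the courier is absent. The current tail has price at most $54-\eta/2$, and every idle tail has a larger price. Going from $g$ through the link has price at least $20+35=55$, unless the keeper is on that gate. If she is, this price is at least $10+35=45$, while the tail has price at most $27$.

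\medskip\noindent\emph{Keeper.}
She acts only while three escorts are present and the courier is absent. Her continuation from $v$ has price at most $20+54/4=33.5$. Every link of the slot has price $35$, and the continuation along an idle tail has price more than $73$.

\medskip\noindent\emph{Courier.}
She acts only while the keeper is present and the escorts are absent. Let $D\le1$ be the original visitor's payment at this time. The courier's path has price $50+35+D\le86$. Following the keeper has price $50+10+27-\eta/6>86$, and entering an idle gate has price at least $100$. From $x$, the original visitor's path is the unique best continuation at entry, and a best continuation at departure.

\medskip
So the new sequence is a script. The departure routine reverses the steps of the escorts and the keeper at the same loads, so their contributions to the debt cancel over a complete visit. The courier pays exactly $85$ more than the original visitor, both at entry and at departure. A completed visit therefore contributes the same debt as before, and each of the at most $w$ visits in progress contributes an additional amount of absolute value $O(1)$.

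Every new vertex is within distance $154$ of $r$. Each original step is replaced by at most nine steps, and the only new edges at non-root vertices of $G$ are the links.
\end{proof}

\end{document}
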